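\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Trop}{\mathrm{Trop}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tz}{\tilde z}
\newcommand{\z}{\mathbf z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\h}{\mathfrak h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Scaffolds for Dressians in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

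\begin{abstract}
Early and Lam proved that each integer point of the positive tropical Grassmannian of three-planes is modeled, up to lineality, by a unique cyclic-less normal CAT(0) planar graph. We give a classification of this kind for every rank $k$ and for the whole Dressian. The models are explicit scaffolds, characterized by simple connectivity, a lattice condition on vertex links, and a boundary condition.

The associated complexes are CAT(0) for $k\le 3$. This cannot be extended: for $4\le k\le n-2$ we exhibit a positive point for which no scaffold tiled by Euclidean alcoves is CAT(0). The planar picture does extend. In every rank, our positive scaffolds contain surfaces dual to plabic graphs, unique up to moves, each of which determines the scaffold. For $k=3$ the surface is the graph of Early and Lam.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A point of the tropical Grassmannian $\Trop\,\Gr(2,n)$ records the distances between the leaves of a tree \cite{SS}. Early and Lam \cite{EL} proposed \emph{scaffolds} as a replacement for trees in rank $k$. A scaffold is a directed graph $Q$ with labeled vertices $\z=(z_1,\dots,z_n)$ that embeds in a tropical linear space, and whose \emph{Fermat-Le function}
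\[
\Sigma(I)=\min_{v\in V(Q)}\sum_{i\in I}\delta(v,z_i),\qquad I\in\tbinom{[n]}{k},
\]
is $-k$ times the tropical Pl\"ucker vector. Here $\delta$ is directed distance. Their main theorem attaches a unique cyclic-less normal CAT(0) planar graph to each integer point of $\Trop_{>0}\Gr(3,n)$ modulo lineality. For general $k$ they obtain only weak scaffolds, which are not canonical, and only for points of $\Trop\,\Gr(k,n)$. They ask for canonical models, and whether integer points of the Dressian $\Dr(k,n)$ have scaffolds at all.

Our main theorem answers both questions. It needs no assumption on rank, positivity or realizability.

\begin{theorem}[Theorem \ref{thm:main}]
Let $2\le k<n$. Each integer point of $\Dr(k,n)$, modulo lineality, is modeled by a unique taut normal semimodular graph $(Q,\z)$, and this graph is a scaffold.
\end{theorem}

A graph is \emph{semimodular} if filling in its directed $k$-cycles gives a simply connected complex $X(Q)$ whose vertex links are semimodular lattices. \emph{Normal} and \emph{taut} are the analogues of normal and cyclic-less. We also prove the following.
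\begin{enumerate}
\item The scaffold is explicit. Its vertices are the integer points of the tropical linear space that satisfy $n$ inequalities, given in \eqref{eq:S}.
\item The complex $X(Q)$ is contractible of dimension $k-1$ (or is a point), and is nonpositively curved in the sense of Haettel \cite{Hae}. For $k=3$ it is CAT(0), for all integer points of $\Dr(3,n)$.
\item The literal higher-rank version of the theorem of Early and Lam is false. For $4\le k\le n-2$ there is an integer point of $\Trop_{>0}\Gr(k,n)$ with no tiled scaffold $Q$ for which $X(Q)$ is CAT(0) in the Euclidean alcove metric (Theorem \ref{thm:curv}). The range is sharp, since $\Dr(k,k+1)$ is a single point modulo lineality.
\item For positive points our scaffolds contain the \emph{canvases} anticipated in \cite[Remark 3.15]{EL}, in every rank (Theorem \ref{thm:canvas}). For $k=3$ the only canvas is the CAT(0) planar graph of \cite{EL}.
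\end{enumerate}

We now place these results among earlier work.

\smallskip\noindent
(A) Hirai \cite{Hir}, building on Dress and Terhalle \cite{DT}, identified the integer points of tropical linear spaces with \emph{uniform} semimodular lattices; see also \cite{JSY}. That is the closest precedent for our classification. Uniform lattices model the whole unbounded space. Ours are finite modulo a shift, are generally not uniform, and are recognized locally. The passage from local to global is due to Bessis \cite{Bes} and Haettel and Huang \cite{HH}. The idea of truncating by a dilated alcove comes from \cite{EL2}, where it is applied to positive points.

\smallskip\noindent
(B) Short loops in the links of posets were studied by Brady and McCammond \cite{BM}. The loop in (3) is a hexagonal spindle in their sense, coming from three pairwise coplanar lines with no common point. Our task is to show that every candidate scaffold contains it. The result concerns scaffolds with all directed $k$-cycles filled. It does not exclude weak scaffolds that are CAT(0), such as one might seek in the affine building following \cite{FKK,Akh} or the $\mathrm{SL}(4)$ ``pockets'' announced by Gaetz, Striker, Swanson and Wu.

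\smallskip\noindent
(C) Canvases are dual to reduced plabic graphs, like the membranes of Lam and Postnikov \cite{LP}. Their colors play the role of the edge multiplicities in \cite{GPPSS}. We do not characterize which colored plabic graphs occur for $k\ge4$, and we make no claim about web bases.

\medskip\noindent
{\bf Organization.} Part \ref{part:main} contains the definitions and statements. Part \ref{part:semi} proves the classification. Part \ref{part:curv} treats curvature, and Part \ref{part:canvas} treats canvases.

\part{Main results and definitions}\label{part:main}

\section{Tropical linear spaces}
Fix $2\le k<n$ and read indices in $[n]$ modulo $n$. Let $e_S$ be the indicator vector of $S$, let $\one=e_{[n]}$, and let $x(S)=\sum_{i\in S}x_i$. We write $S+i$ and $S-i$ for adding and deleting an element. Inequalities, minima and maxima of vectors are coordinatewise.

For $\pi\in\R^{\binom{[n]}k}$, a $(k-2)$-set $S$ and $i_1<i_2<i_3<i_4$ outside $S$, put
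\[
P_{12}=\pi_{Si_1i_2}+\pi_{Si_3i_4},\qquad P_{13}=\pi_{Si_1i_3}+\pi_{Si_2i_4},\qquad P_{14}=\pi_{Si_1i_4}+\pi_{Si_2i_3}.
\]
We have $\pi\in\Dr(k,n)$ if the least of these three numbers always occurs twice. We call $\pi$ \emph{positive} if always $P_{13}=\min(P_{12},P_{14})$; the positive vectors form $\Trop_{>0}\Gr(k,n)$ \cite{ALS,SW}. Lineality acts by $\pi_I\mapsto\pi_I-w(I)$ for $w\in\R^n$. If it carries one integer vector to another, then all $w_i-w_j$ are integers. So the two vectors differ by an integer $w$ and an integer constant.

Let $\pi\in\Dr(k,n)$ be an integer vector. For $x\in\R^n$ put
\[
H(x)=\max_I\,(x(I)-\pi_I),\qquad M_x=\{I\mid x(I)-\pi_I=H(x)\}.
\]
Each $M_x$ is a matroid, with rank function $\rho_x$. These matroids are the cells of a subdivision of the hypersimplex, and the maximal cells are the connected ones \cite{Spe}. The vector $\pi$ is positive if and only if all cells, or equivalently all maximal cells, are positroids \cite{ALS,SW}. The integer points of the tropical linear space are
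\[
L=\{x\in\Z^n\mid M_x\text{ has no loops}\}.
\]
The next lemma is standard \cite{DT,Hir}; we include the proof.

\begin{lemma}\label{lem:L}
Let $x\in\Z^n$.
\begin{enumerate}
\item $H(x+e_S)=H(x)+\rho_x(S)$. Hence $H$ is monotone and submodular on $\Z^n$, and $H(x+\one)=H(x)+k$.
\item If $x\in L$ and $y\ge x$ is a different integer vector, then $H(y)>H(x)$.
\item There is a least element $\cl(x)\in L$ above $x$, and $H(\cl x)=H(x)$. Each $I\in M_x$ lies in $M_{\cl x}$, and $\cl(x)$ agrees with $x$ on $I$. The set $L$ is closed under $\min$.
\item If $y\in L$, $I\in M_y$ and $j\notin I$, then $y_j=\min_{i\in I}(y_i+\pi_{I-i+j}-\pi_I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a breakpoint $\lambda$ of $\lambda\mapsto H(x+\lambda e_S)$, the matroid $M_{x+\lambda e_S}$ has two bases whose intersections with $S$ differ in size by one. Thus $\lambda\in\Z$, and the function is linear on $[0,1]$ with slope $\rho_x(S)$. This gives (1), and (2) follows.

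For (3), repeatedly add to $x$ the indicator vector of the set of loops. This preserves $H$, so it stops at some $\bar x\in L$. If $w\in L$ and $w\ge x$, then $H(\min(w,\bar x))=H(\bar x)$. Submodularity gives $H(\max(w,\bar x))\le H(w)$, so $\bar x\le w$ by (2). Thus $\cl(x)=\bar x$, and the other claims follow.

In (4), the inequality $\le$ holds because $I\in M_y$. Since $j$ is not a loop, some $I-i+j$ is a basis, which gives equality.
\end{proof}

\section{Tiled graphs and scaffolds}
A \emph{coloring} of a directed graph is a map $\kappa$ from its vertices to $\Z/k\Z$ with $\kappa(w)=\kappa(v)+1$ for each edge $v\to w$. An \emph{alcove} is a directed $k$-cycle. When $k=2$, an undirected edge is read as an alcove.

\begin{definition}
A \emph{tiled graph} is a finite connected colored directed graph $Q$, with at least one edge and no parallel edges, in which every edge lies in an alcove. The facets of the simplicial complex $X(Q)$ are the vertex sets of the alcoves.
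\end{definition}

In \cite{EL} an edge may be traversed backwards at cost $k-1$. In a tiled graph this does not alter the directed distance $\delta$.

Let $\tQ=\{(v,m)\in V(Q)\times\Z\mid m\equiv-\kappa(v)\bmod k\}$, with height $\hgt(v,m)=m$. Declare $(w,m')\le(v,m)$ if there is a directed walk of length $m-m'$ from $v$ to $w$. For $p=(v,m)$ and $u\in\Z$ write $p+u=(v,m+ku)$. Then $\tQ$ is a graded poset whose covers are the lifts of edges. Any given element lies above all elements of sufficiently small height, and below all elements of sufficiently large height.

For a lift $p$ of $v$, let $\Lambda_v$ be the interval $[p,p+1]$. It has rank $k$, and its maximal chains are the alcoves through $v$. So the link of $v$ in $X(Q)$ is the order complex of $\Lambda_v$ with its top and bottom removed. Two neighbors of $v$ are adjacent exactly when they are comparable in $\Lambda_v$, so $X(Q)$ is a flag complex.

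Let $\z\in V(Q)^n$ be a labeling, and choose lifts $\tz_i$. Define $\xi:\tQ\to\Z^n$ and an integer vector $\pi$ by
\begin{equation}\label{eq:pi}
\xi_i(p)=\max\{u\mid \tz_i+u\le p\},\qquad \pi_I=\max_{p\in\tQ}\big(\xi(p)(I)-\hgt p\big).
\end{equation}
The map $\xi$ is monotone and $\xi(p+1)=\xi(p)+\one$. If $p$ lifts $v$, then
\begin{equation}\label{eq:delta}
\delta(v,z_i)=\hgt p-\hgt\tz_i-k\,\xi_i(p),\qquad\text{so}\qquad \Sigma(I)=-k\pi_I-\sum_{i\in I}\hgt\tz_i .
\end{equation}
We say that $(Q,\z)$ \emph{models} $\pi$. Changing the lifts and shifting the heights moves $\pi$ through all integer vectors in its lineality class. For suitable lifts, $\pi$ is the modified Pl\"ucker vector of \cite{EL} and $\xi$ induces their map $\mu$. For tiled graphs, \cite[Definition 3.12]{EL} therefore reads as follows.

\begin{definition}
A labeled tiled graph is a \emph{scaffold} if $\pi\in\Dr(k,n)$ and $\xi$ is an injective map into $L$.
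\end{definition}

\section{Semimodular graphs}
\subsection{Main definition}
A lattice is \emph{semimodular} if two distinct elements covering a common element are both covered by their join. If its intervals are finite, this is equivalent to its being graded with submodular rank function.

\begin{definition}
A tiled graph $Q$ is \emph{semimodular} if $X(Q)$ is simply connected and every $\Lambda_v$ is a semimodular lattice.
\end{definition}

\begin{definition}
Let $(Q,\z)$ be a labeled tiled graph and $c_i=\delta(z_i,z_{i+1})$. Its boundary is \emph{oriented} if $\delta(z_{i+1},z_i)=(k-1)c_i$ for all $i$. It is \emph{normal} if, in addition, every vertex of out-degree one is labeled. Its \emph{slack} is the vector
\[
W_i=\frac1k\Big(c_i-\max_S\big(\Sigma(S+(i+1))-\Sigma(S+i)\big)\Big),
\]
where $S$ runs over $(k-1)$-subsets of $[n]\setminus\{i,i+1\}$. It is \emph{taut} if $W=0$.
\end{definition}

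As in \cite{EL}, we also admit the graph with one vertex. It counts as a taut normal semimodular scaffold for $\pi=0$.

\subsection{Main result}
For an integer vector $\pi\in\Dr(k,n)$ put $\bar a_i=\max_S(\pi_{S+i}-\pi_{S+(i+1)})$, with $S$ as above. For an integer vector $a\ge\bar a$ put
\begin{equation}\label{eq:S}
\cS(\pi,a)=\{x\in L\mid x_i-x_{i+1}\le a_i\text{ for all }i\}.
\end{equation}
Let $Q(\pi,a)$ have vertex set $\cS(\pi,a)/\Z\one$, with an edge $x\to y$ when $x>y$ and $H(x)=H(y)+1$. Label by $z_i$ the least element with $i$th coordinate zero.

\begin{theorem}\label{thm:main}
Let $(Q,\z)$ be a labeled semimodular graph modeling $\pi$.
\begin{enumerate}
\item For arbitrary $\z$ we have $\pi\in\Dr(k,n)$.
\item If $(Q,\z)$ is normal, then it is a scaffold and $X(Q)$ is contractible. The vector $\pi$ is positive if and only if, for every vertex $v$, the sets $I$ for which $v$ attains $\Sigma(I)$ form a positroid.
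\item The map $(Q,\z)\mapsto(\pi,W)$ is a bijection from isomorphism classes of normal semimodular graphs to pairs consisting of an integer point of $\Dr(k,n)$ modulo lineality and a vector in $\Z^n_{\ge0}$. The inverse sends $(\pi,W)$ to $Q(\pi,\bar a+W)$. In particular, $Q(\pi,\bar a)$ is the only taut normal semimodular model of $\pi$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $(k,n)=(3,5)$, with $\pi_{123}=1$ and all other $\pi_I=0$. Then $\bar a=(0,0,1,0,0)$. The graph $Q(\pi,\bar a)$ is the directed triangle on $e_{\{1,2,3\}}$, $e_3$, $0$, with labels $\{1,2\}$, $\{3\}$, $\{4,5\}$.
\end{example}

\subsection{Curvature}
The \emph{Euclidean metric} on $X(Q)$ identifies each facet with the alcove $\{\theta_1\ge\dots\ge\theta_k\ge\theta_1-1\}$ in $\R^k/\R\one$, the vertex $e_{[s]}$ receiving color $-s$. This is the metric of the affine building. For $k=3$ the triangles are equilateral.

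\begin{theorem}\label{thm:curv}
\leavevmode
\begin{enumerate}
\item If $Q$ is semimodular, then $X(Q)$ has a unique convex geodesic bicombing for the standard polyhedral metric of \cite{Hae}. If $k\le3$, the Euclidean metric is CAT(0).
\item If $4\le k\le n-2$, there is a positive integer vector $\pi$ such that no tiled scaffold $(Q,\z)$ for its lineality class has $X(Q)$ CAT(0) in the Euclidean metric.
\end{enumerate}
\end{theorem}

\subsection{Canvases}
Let $(Q,\z)$ be a normal semimodular graph with at least one edge. There is exactly one directed path of length $c_i$ from $z_i$ to $z_{i+1}$ (Lemma \ref{lem:side}). These paths form the \emph{boundary walk} $b_1\to\dots\to b_N\to b_1$, with $b_1=z_1$. Let $B_i\subseteq[N]$ be the set of $\alpha$ for which the edge $b_\alpha\to b_{\alpha+1}$ is on the $i$th path. For a vertex $v$, let $J(v)\subseteq[N]$ consist of the last
\[
n_i(v)=\tfrac1k\big(\delta(v,z_{i+1})-\delta(v,z_i)+(k-1)c_i\big)
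\]
elements of each $B_i$. The triangle inequality gives $0\le n_i(v)\le c_i$. See \cite{Pos,OPS} for Grassmann necklaces, plabic graphs and their face labels.

\begin{theorem}\label{thm:canvas}
Suppose that $\pi$ is positive. Then $(J(b_1),\dots,J(b_N))$ is a Grassmann necklace. Let $G$ be any reduced plabic graph with this necklace.
\begin{enumerate}
\item Each face label of $G$ is $J(v)$ for a unique vertex $v$ of $Q$. The faces around an interior vertex of $G$ give a simplex of $X(Q)$.
\item The graph $G$, the colors $\kappa(v)$ of its faces, and the lengths $c_i$ determine $(Q,\z)$, and hence $\pi$ modulo lineality.
\item If $k=3$ and $(Q,\z)$ is taut, the vertices in (1) induce the cyclic-less normal CAT(0) planar graph of $\pi$.
\end{enumerate}
\end{theorem}

We call the copy of the dual of $G$ given by (1) a \emph{canvas}. Reduced plabic graphs with a given necklace are related by moves \cite{Pos}, so the canvas is unique up to moves.

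\part{Semimodular graphs}\label{part:semi}

\section{Lattices with a shift}
\subsection{From local to global}
We use the following case of \cite[Theorem 1.3]{HH}, which is deduced there from \cite{Bes}. Let $P$ be a graded poset with an automorphism $\varphi$ such that $\varphi(p)>p$ for all $p$, and such that the intervals $[p,\varphi(p)]$ generate the order. Let $X_\varphi$ be the complex of chains contained in one such interval. If these intervals are lattices and $X_\varphi$ is simply connected, then all $P_{\ge p}$ and $P_{\le p}$ are lattices.

\begin{lemma}\label{lem:ltg}
Let $Q$ be tiled, with $X(Q)$ simply connected and every $\Lambda_v$ a lattice. Then $\tQ$ is a lattice, and $\xi(p\wedge q)=\min(\xi(p),\xi(q))$ for any labeling. If $Q$ is semimodular, so is $\tQ$.
\end{lemma}
\begin{proof}
Take $P=\tQ$ and $\varphi(p)=p+1$. Under the projection $X_\varphi\to X(Q)$, the vertices over a $d$-simplex form a doubly infinite chain. The preimage of that simplex is the complex whose facets are the sets of $d+2$ consecutive elements of this chain, and it is contractible. By Quillen's fiber lemma the projection is a homotopy equivalence, so the cited theorem applies. Any two elements have common upper and lower bounds, so $\tQ$ is a lattice. The formula for $\xi$ follows from \eqref{eq:pi}. Finally, two covers of $p$ lie in $[p,p+1]$, and so does their join.
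\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
For $x\in\Z^n$ let $F(x)=\hgt\bigvee_i(\tz_i+x_i)$. Since $\hgt$ is monotone and submodular, $F$ is submodular. Also $F(x+\one)=F(x)+k$. Thus $F$ is L-convex in the sense of Murota. By the discrete conjugacy theorem \cite[Theorem 8.12]{Mur}, the function $F^\bullet(m)=\sup_x(\langle m,x\rangle-F(x))$ is M-convex. This means that if $m,m'$ are in its domain and $m_i>m'_i$, then there is $j$ with $m_j<m_j'$ and
\[
F^\bullet(m)+F^\bullet(m')\ge F^\bullet(m-e_i+e_j)+F^\bullet(m'+e_i-e_j).
\]
We have $F(\xi(p))\le\hgt p$ for every $p$, and $\xi(\bigvee_i(\tz_i+x_i))\ge x$ for every $x$. Hence $F^\bullet(e_I)=\pi_I$. The displayed inequality now shows that each of $P_{12},P_{13},P_{14}$ is at least the minimum of the other two. \qed

\subsection{Heights and minimizers}
\begin{lemma}\label{lem:height}
In a tiled scaffold, $\hgt p=H(\xi(p))$ for all $p$. Hence $M_{\xi(p)}$ consists of the sets $I$ for which the image of $p$ attains $\Sigma(I)$, and every $I$ lies in some $M_{\xi(p)}$.
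\end{lemma}
\begin{proof}
By Lemma \ref{lem:L}(2), $H\circ\xi$ rises along each cover. Each cover lies in a chain of $k$ covers from some $p$ to $p+1$, along which the total rise is $k$. So every rise is one, and $\hgt-H\circ\xi$ is constant. By \eqref{eq:pi} its minimum is zero.
\end{proof}

\begin{lemma}\label{lem:scaffold}
A normal semimodular graph is a scaffold.
\end{lemma}
\begin{proof}
Suppose $p\not\le q$, and choose a minimal $p'\le p$ with $p'\not\le q$. Then $p'$ covers only one element, since otherwise it is the join of two elements below $q$. By normality $p'=\tz_i+u$ for some $i$ and $u$, so $\xi_i(p)\ge u>\xi_i(q)$. Thus $\xi$ is injective.

Given $p$, choose a chain of covers $(p_s)_{s\in\Z}$ with $p_0=p$ and $p_{s+k}=p_s+1$. We have $\xi(p_s)-\xi(p_{s-1})=e_{S_s}$, where $S_1,\dots,S_k$ partition $[n]$ into nonempty sets. Let $I$ contain one element of each of them. Then $\Phi(q)=\xi(q)(I)-\hgt q$ is constant along the chain.

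For any $q$, the element $q\wedge p_s$ equals $p_s$ for $s\ll0$ and equals $q$ for $s\gg0$. When $s$ increases by one, $\xi(q\wedge p_s)(I)$ rises by at most one, by Lemma \ref{lem:ltg}. If it does rise, so does $\hgt(q\wedge p_s)$. Hence $\Phi(q)\le\Phi(p)$, so $\Phi(p)=\pi_I$. Since \eqref{eq:pi} gives $H(\xi(p))\le\hgt p$, we get $I\in M_{\xi(p)}$. Such sets $I$ cover $[n]$, so $\xi(p)\in L$.
\end{proof}

\section{Construction of the scaffold}
Fix an integer vector $\pi\in\Dr(k,n)$ and $a\ge\bar a$. Put
\[
\Delta=\{x\in\Z^n\mid x_i-x_{i+1}\le a_i\text{ for all }i\},\qquad \cS=L\cap\Delta,\qquad r=\textstyle\sum_i a_i .
\]
Call $j$ \emph{tight} at $x$ if $x_j-x_{j+1}=a_j$.

\begin{lemma}\label{lem:Delta}
\leavevmode
\begin{enumerate}
\item If $x\in\R^n$ and $M_x$ is connected, then $x\in\cS+\R\one$. In particular, every $I$ lies in $M_x$ for some $x\in\cS$.
\item If $j$ is tight at $x$, and $I\in M_x$ contains $j+1$ but not $j$, then $I-(j+1)+j\in M_x$.
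\item If $x\in\Delta$, then $\cl(x)\in\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a connected matroid $i$ and $i+1$ lie in a common circuit, so there are bases $S+i$ and $S+(i+1)$. Then $x_i-x_{i+1}=\pi_{S+i}-\pi_{S+(i+1)}$ is an integer that is at most $a_i$. This gives (1). Part (2) is immediate from $a_j\ge\bar a_j$. By (2), if $j$ is a tight loop then $j+1$ is a loop. So raising all loops by one preserves $\Delta$, which gives (3).
\end{proof}

By (1), $\sum_i\bar a_i\ge0$. If $r=0$, then $a=\bar a$ and $\Delta/\Z\one$ is a point, so $\pi$ is in the lineality space. Conversely, vectors in the lineality space have $\sum_i\bar a_i=0$. This is the case of the graph with one vertex. Assume from now on that $r>0$.

\begin{proposition}\label{prop:construct}
The graph $Q=Q(\pi,a)$ is semimodular, with $\tQ=\cS$ and $\hgt=H$. The complex $X(Q)$ is contractible.
\end{proposition}
\begin{proof}
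The poset $\cS$ is a lattice with meet $\min(x,y)$ and join $\cl(\max(x,y))$, and $\cS/\Z\one$ is finite.

Let $x<y$ in $\cS$. If $x_j<y_j$ and $j$ is tight at $x$, then $x_{j+1}<y_{j+1}$. Since $r>0$, not all indices are tight. So there is a non-tight $j$ with $x_j<y_j$. Then $\cl(x+e_j)$ is in $\cS$, has height $H(x)+1$, and lies below both $y$ and $x+\one$. Thus $\cS$ is graded by $H$, and each cover lies in an interval $[x,x+\one]$ of rank $k$. So $Q$, colored by $-H$, is tiled and $\tQ=\cS$. Submodularity of $H$ makes $\cS$ semimodular.

The simplices of $X(Q)$ are the chains of $\cS$ within an interval $[x,x+\one]$. They are simplices of the standard triangulation of $\R^n/\R\one$. A point $y$ lies in their union if and only if $\lfloor y+\lambda\one\rfloor\in\cS$ for all $\lambda\in\R$. This condition is preserved by $\min$ and by adding multiples of $\one$. So $X(Q)$ is tropically convex, and hence contractible \cite[Theorem 2]{DS}.
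\end{proof}

Let $u^i$ be the least element of $\Delta$ with $i$th coordinate zero. All indices other than $i-1$ are tight at $u^i$. Put $z_i=\cl(u^i)$.

\begin{lemma}\label{lem:side}
Fix $i$, and put $I=[i,i+k-1]$ and $w^s=u^i-se_i\in\Delta$ for $0\le s\le r$. Let $c=H(w^0)-H(w^r)$. Then $0\le c\le r$. For $0\le s\le c$ we have $I\in M_{w^s}$, and the points $b^s=\cl(w^s)$ form the only chain of covers from $z_i$ down to $z_{i+1}-a_i\one$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Delta}(2), any basis of $M_{u^i}$ can be shifted to $I$. Likewise $[i+1,i+k]$ is a basis at $w^r=u^{i+1}-a_i\one$. The first basis contains $i$ and the second does not. So
\[
H(w^s)=\max\big(H(w^0)-s,\ H(w^r)\big).
\]
Hence $0\le c\le r$, the set $I$ is a basis at $w^s$ for $s\le c$, and $b^c=\cl(w^r)=z_{i+1}-a_i\one$. So the $b^s$ form a chain of covers, and $b^s$ has $i$th coordinate $-s$.

A cover changes the $i$th coordinate by at most one. So in any such chain the $s$th point has $i$th coordinate $-s$. It therefore lies above $w^s$, and so above $b^s$. The two have equal height, so they are equal.
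\end{proof}

\begin{proposition}\label{prop:normal}
The graph $Q(\pi,a)$ is a normal scaffold for $\pi$, and $\xi$ is the identity.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:side}, $z_i$ has $i$th coordinate zero. It is the least such point of $\cS$, so $\xi_i(x)=x_i$. By Lemma \ref{lem:Delta}(1), the vector \eqref{eq:pi} is $\pi$.

Each $x\in\cS$ is the join of the points $z_i+x_i\one$. If $x$ covers only one element, it equals one of these points, so it is labeled. Finally, Lemma \ref{lem:side} gives $c_i=c$. Applying \eqref{eq:delta} with $p=b^c$ gives $\delta(z_{i+1},z_i)=-c+kc$. So the boundary is oriented.
\end{proof}

\section{Uniqueness}
\begin{lemma}\label{lem:oriented}
Let $(Q,\z)$ be a tiled scaffold with oriented boundary, and put $a_i=-\xi_{i+1}(\tz_i)$. Then $kr=\sum_i c_i>0$ and $W=a-\bar a\ge0$. Moreover $\xi(\tQ)\subseteq\cS(\pi,a)$ and $\xi(\tz_i)=\cl(u^i)$.
\end{lemma}
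\begin{proof}
By \eqref{eq:delta}, $c_i=\hgt\tz_i-\hgt\tz_{i+1}+ka_i$. This gives $\sum_ic_i=kr$ and $W=a-\bar a$. If $r=0$ then all $z_i$ coincide, and $\xi$ is not injective. So $r>0$.

Since $\tz_{i+1}-a_i\le\tz_i$, we have $\xi_i-\xi_{i+1}\le a_i$ on $\tQ$. If $p$ attains the maximum in \eqref{eq:pi} for $S+i$, then $\pi_{S+i}-\pi_{S+(i+1)}\le\xi_i(p)-\xi_{i+1}(p)$. So $a\ge\bar a$ and $\xi(\tQ)\subseteq\cS$.

Put $\zeta^j=\xi(\tz_j)$ and $\zeta'=\zeta^{j+1}-a_j\one\le\zeta^j$. Lemma \ref{lem:height} gives $H(\zeta^j)=H(\zeta')+c_j$. By \eqref{eq:delta}, orientation of the boundary says that $\zeta'_j=-c_j$. As $j$ is not a loop at $\zeta'$, the point $\zeta'+c_je_j\le\zeta^j$ has height $H(\zeta^j)$. Hence
\begin{equation}\label{eq:zeta}
\zeta^j=\cl(\zeta'+c_je_j).
\end{equation}
Let $y\in\cS$, and let $\theta_j\le y_j$ be the largest integer with $\zeta^j+\theta_j\one\le y$. By \eqref{eq:zeta}, $\theta_j\ge\min(y_j,\theta_{j+1}+a_j)$. If $\theta_j<y_j$, it follows that
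\[
\theta_{j+1}\le\theta_j-a_j<y_{j+1}.
\]
Repeating this around the cycle gives $\theta_j\le\theta_j-r$, which is absurd. So $\theta_j=y_j$. Thus $\zeta^j$ is the least point of $\cS$ with $j$th coordinate zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2),(3)}
Let $(Q,\z)$ be normal and semimodular, with at least one edge. By Lemmas \ref{lem:scaffold} and \ref{lem:oriented}, $\xi$ maps $\tQ$ injectively into $\cS=\cS(\pi,\bar a+W)$ and preserves labels. It preserves meets, so it is an order embedding. We show that it is onto.

Let $y\in\cS$ and $Y=\{q\mid\xi(q)\le y\}$. Suppose that distinct $q_1,q_2\in Y$ cover a common element. The point $w=\min(y,\xi(q_1\vee q_2))\in L$ lies strictly above $\xi(q_1)$. So
\[
H(w)\ge\hgt q_1+1=\hgt(q_1\vee q_2).
\]
By Lemma \ref{lem:L}(2), $w=\xi(q_1\vee q_2)$. That is, $q_1\vee q_2\in Y$.

Heights in $Y$ are bounded above, so $Y$ has a maximal element $q^*$. Suppose some $q\in Y$ is not below $q^*$, and choose one for which $q_0=q\wedge q^*$ is as high as possible. Take covers $q_1\le q$ and $q_2\le q^*$ of $q_0$. Then $q_1\vee q_2$ is in $Y$, is not below $q^*$, and meets $q^*$ strictly above $q_0$. This is a contradiction. So $q^*$ lies above all of $Y$. Since $Y$ contains every $\tz_i+y_i$, we get $\xi(q^*)=y$.

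Thus $(Q,\z)\cong Q(\pi,\bar a+W)$. Conversely, by Propositions \ref{prop:construct} and \ref{prop:normal} and Lemma \ref{lem:oriented}, $Q(\pi,a)$ is a normal semimodular scaffold with slack $a-\bar a$. Changing $\pi$ within its lineality class only translates $\cS(\pi,\bar a+W)$ and shifts $H$. This proves (3) and the first sentence of (2). The positivity criterion follows from Lemmas \ref{lem:height} and \ref{lem:Delta}(1), since every maximal cell occurs at a vertex. \qed

\part{Curvature}\label{part:curv}

\section{Links}
\subsection{Proof of Theorem \ref{thm:curv}(1)}
The colors order each simplex of $X(Q)$ cyclically. Haettel \cite{Hae} proves that a flag complex with cyclically ordered simplices, whose vertex links are lattices in the above sense, locally has unique convex geodesic bicombings for the standard polyhedral metric. He also records the Cartan--Hadamard theorem that makes this global when the complex is simply connected. This gives the first claim.

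For $k=2$, the complex is a tree. For $k=3$, each link is a bipartite graph with edges of length $\pi/3$. It has no $4$-cycle because $\Lambda_v$ is a lattice. So $X(Q)$ is CAT(0) by the link condition \cite[Chapter II.5]{BH}. \qed

\subsection{CAT(1) links are lattices}
Let $\Lambda$ be a finite bounded graded poset of rank $m\ge2$. Let $K(\Lambda)$ be the order complex of $\Lambda\setminus\{\hat0,\hat1\}$. Give each facet the metric of the spherical Weyl chamber in $\R^m/\R\one$, with the vertex of rank $s$ in direction $e_{[s]}$. The edge between ranks $s<t$ then has length $\vartheta<\pi/2$, where
\begin{equation}\label{eq:angle}
\cos^2\vartheta=\frac{s(m-t)}{t(m-s)}.
\end{equation}
The link of $v$ in $X(Q)$, for the Euclidean metric, is $K(\Lambda_v)$.

The link in $K(\Lambda)$ of a simplex $y_1<\dots<y_d$ is the spherical join of the complexes of the intervals $[\hat0,y_1],[y_1,y_2],\dots,[y_d,\hat1]$; see \cite{BM}. So if $K(\Lambda)$ is CAT(1), the same is true for every interval \cite[Corollary II.3.15]{BH}.

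\begin{lemma}\label{lem:cat1}
If $K=K(\Lambda)$ is CAT(1), then $\Lambda$ is a lattice.
\end{lemma}
\begin{proof}
For $c\ne\hat0,\hat1$, let $K_{\le c}$ be the subcomplex on the elements $\le c$. We first show, by induction on $m$, that $K_{\le c}$ is \emph{convex}: it contains every geodesic of length less than $\pi$ between two of its points.

Any two points of $K_{\le c}$ are joined through $c$ by a path of length less than $\pi$. Let $\gamma$ be a shortest path between them in $K_{\le c}$. Consider a point of $\gamma$ interior to a simplex $y_1<\dots<y_d\le c$. The space of directions of $K$ there is a join with last factor $K([y_d,\hat1])$. That of $K_{\le c}$ is obtained by replacing this factor by $K([y_d,\hat1])_{\le c}$, which is empty or convex by induction. A join of convex subsets is convex. So the two directions of $\gamma$, being at distance at least $\pi$ in the smaller space, are at distance at least $\pi$ in the larger. Thus $\gamma$ is a local geodesic in $K$ of length less than $\pi$. It is therefore the unique geodesic, which proves convexity.

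By induction we may also assume that $[y,\hat1]$ is a lattice for each $y\ne\hat0$. Let $c,c'\neq\hat0,\hat1$, and let $P$ be the set of their common lower bounds other than $\hat0$. If $P$ is empty, their meet is $\hat0$. Otherwise, for $y\in P$ let $\mu(y)$ be the meet of $c$ and $c'$ in $[y,\hat1]$. Comparable elements of $P$ have the same $\mu$. The order complex of $P$ is $K_{\le c}\cap K_{\le c'}$, which is connected by convexity. So $\mu$ is constant, and its value is the meet of $c$ and $c'$. A finite bounded poset with meets is a lattice.
\end{proof}

\section{Proof of Theorem \ref{thm:curv}(2)}
Since $4\le k\le n-2$, we can write $k-1=t_1+t_2+t_3$ with all $t_s\ge1$, and split $[n]$ into intervals $T_1,T_2,T_3$ with $|T_s|>t_s$. Define
\[
\pi_I=\sum_{s=1}^3\max\big(0,\ t_s-|I\cap T_s|\big).
\]
For $(k,n)=(4,6)$ this is the indicator vector of $\{1234,3456,1256\}$.

\medskip\noindent
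{\bf Step 1: $\pi$ is positive.}
The $s$th summand contributes equally to $P_{12},P_{13},P_{14}$ unless $T_s$ contains exactly two of $i_1,\dots,i_4$. In that case the two are consecutive. By convexity, the summand contributes weakly more to the sum that keeps them together, and equally to the other two. That sum is $P_{12}$ or $P_{14}$. As the $T_s$ are disjoint, at most one of these two receives an excess. So $P_{13}=\min(P_{12},P_{14})$.

\medskip
Suppose now that $(Q,\z)$ is a tiled scaffold for $\pi$ and that $X(Q)$ is CAT(0). By Lemmas \ref{lem:cat1} and \ref{lem:ltg}, $\xi$ identifies $\tQ$ with a subposet of $L$ that is closed under $\min$.

\medskip\noindent
{\bf Step 2: a hexagon is forced.}
Let $I$ meet $T_1,T_2,T_3$ in $t_1+1$, $t_2+1$, $t_3-1$ elements. By Lemma \ref{lem:height} there is $y\in\tQ$ with $I\in M_y$. For $i\in I$ and $j\notin I$ we have
\[
\pi_{I-i+j}-\pi_I=(e_{T_3})_i-(e_{T_3})_j .
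\]
By Lemma \ref{lem:L}(4), $y+e_{T_3}$ attains its minimum at every $j\notin I$. After a shift, $y\ge\one-e_{T_3}$, with equality outside $I$.

Each element of $T_3$ is omitted by some such $I$. Taking the minimum over all $I$, we get $y^3\in\tQ$ with $y^3\ge\one-e_{T_3}$ that vanishes on $T_3$. Define $y^1$ and $y^2$ in the same way. Then $\tQ$ contains
\[
0=\min(y^1,y^2,y^3),\qquad \one-e_{T_s}=\min(y^s,\one),
\]
and their pairwise minima $e_{T_s}$. Let $v$ be the image of $0$. The CAT(1) complex $K=K(\Lambda_v)$ contains the hexagon with vertices
\[
T_1,\quad T_1\cup T_2,\quad T_2,\quad T_2\cup T_3,\quad T_3,\quad T_3\cup T_1 ,
\]
where we write $S$ for $e_S$. The rank of an element $S$ of $\Lambda_v$ is its rank in $M_0$, namely
\begin{equation}\label{eq:rank}
\rho_0(S)=\sum_s\min(|S\cap T_s|,t_s)+\begin{cases}1&\text{if }|S\cap T_s|>t_s\text{ for some }s,\\0&\text{otherwise.}\end{cases}
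\end{equation}

\medskip\noindent
{\bf Step 3: the hexagon is short.}
Let $E_1,E_2,E_3$ be disjoint ordered sets of sizes $t_1,t_2,t_3$. By \eqref{eq:angle}, the edge from $T_1$ to $T_1\cup T_2$ has length $\vartheta$ with
\[
\cos^2\vartheta=\frac{(t_1+1)t_3}{(t_1+t_2+1)(t_2+t_3)}>\frac{t_1t_3}{(t_1+t_2)(t_2+t_3)}.
\]
The right side is the squared cosine of the angle between $e_{E_1}$ and $e_{E_1\cup E_2}$ in $\R^{k-1}/\R\one$. The six angles of this form lie in one plane and sum to $2\pi$. So the hexagon has length less than $2\pi$.

It follows that the hexagon lies in an open ball of radius $\pi/2$ about some $o\in K$. Indeed, let $x,x'$ cut it into halves of equal length, and let $o$ be the midpoint of the geodesic from $x$ to $x'$. Each point $w$ of the hexagon has $d(w,x)+d(w,x')<\pi$. Comparison with the sphere gives
\[
\cos d(w,o)\ge\frac{\cos d(w,x)+\cos d(w,x')}{2\cos(d(x,x')/2)}>0 .
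\]

\medskip\noindent
{\bf Step 4: no such point $o$ exists.}
Let $E=\{*\}\sqcup E_1\sqcup E_2\sqcup E_3$. For $S\in\Lambda_v$, let $\phi(S)\subseteq E$ consist of the first $\min(|S\cap T_s|,t_s)$ elements of each $E_s$, together with $*$ if $|S\cap T_s|>t_s$ for some $s$. This map is monotone, and it preserves rank by \eqref{eq:rank}. So it induces a map that does not increase distances, from $K$ to the unit sphere of $\{\theta\in\R^E\mid\theta(E)=0\}$.

Put $\theta=\phi(o)$. It makes an acute angle with the image of $[n]\setminus T_s$, which is the direction of $e_{E\setminus E_s}$. Hence $\theta(E_s)<0$ for each $s$, and so $\theta_*>0$.

On the other hand, $o$ lies in the simplex of a chain of sets $S$. The first $\phi(S)$ that contains $*$ also contains some $E_s$; if none contains $*$, take any $s$. Then $\theta_j\ge\theta_*>0$ for all $j\in E_s$. This contradicts $\theta(E_s)<0$. \qed

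\part{Canvases}\label{part:canvas}

\section{The boundary necklace}
Let $\pi$ be positive and $Q=Q(\pi,a)$, with $r>0$. Then $N=kr$, and each $J(v)$ has size $\ell=N-r$. Using lineality, we assume $a=(0,\dots,0,r)$.

Let $\alpha_i=1+c_1+\dots+c_{i-1}$, so that $B_i=[\alpha_i,\alpha_{i+1})$. For $J\in\binom{[N]}\ell$ define
\[
f_J(\alpha)=|[1,\alpha)\setminus J|\quad(1\le\alpha\le N+1),\qquad x^J=(f_J(\alpha_1),\dots,f_J(\alpha_n))\in\Delta,\qquad h(J)=H(x^J).
\]
By \eqref{eq:delta}, a vertex $v$ with lift $x$ has $n_i(v)=c_i-a_i+x_i-x_{i+1}$. So $x^{J(v)}$ is a lift of $v$, and in particular $v\mapsto J(v)$ is injective. Put $I_\alpha=J(b_\alpha)$.

\begin{lemma}
The sequence $(I_1,\dots,I_N)$ is a Grassmann necklace.
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{lem:side}, let $s<c_i$, and write $b^s-b^{s+1}=e_P$. Then $P\cap I=\{i\}$. By Lemma \ref{lem:L}(4), an index $j\in[i+k,i+n-1]$ lies in $P$ if and only if
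\[
\pi_{I-i+j}-\pi_{I-m+j}\le s+u^i_m\qquad\text{for all }m\in I-i .
\]
The positive relation for $i<m<j<j'$, with $S=I-i-m$, shows that the left side weakly decreases in $j$. So $P$ is a proper cyclic interval $[j_0+1,i]$.

Passing from $b^s$ to $b^{s+1}$ therefore lowers $n_i$ from $c_i-s$ to $c_i-s-1$, raises $n_{j_0}$ by one, and fixes the other $n_j$. With $\alpha=\alpha_i+s$, this says that $\alpha\in I_\alpha$ and that $I_{\alpha+1}$ is obtained by exchanging $\alpha$ for another element.
\end{proof}

\begin{lemma}\label{lem:oct}
For $S\in\binom{[N]}{\ell-2}$ and $\beta_1<\beta_2<\beta_3<\beta_4$ outside $S$,
\[
h(S\beta_1\beta_3)+h(S\beta_2\beta_4)=\min\big(h(S\beta_1\beta_2)+h(S\beta_3\beta_4),\ h(S\beta_1\beta_4)+h(S\beta_2\beta_3)\big).
\]
\end{lemma}
\begin{proof}
Let $\beta_s\in B_{m_s}$. Put $Y_s=(m_s,m_{s+1}]$ for $s\le3$, and let $Y_4$ be the rest of $[n]$. Put $y=x^{S\beta_1\beta_3}$. The other five points, in the order in which they appear, are
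\[
y+e_{Y_1\cup Y_3},\quad y-e_{Y_2},\quad y+\one-e_{Y_4},\quad y+e_{Y_3},\quad y+e_{Y_1}.
\]
By Lemma \ref{lem:L}(1), the claim becomes
\[
\rho_y(Y_1\cup Y_3)=\min\big(\rho_y([n]\setminus Y_2)+\rho_y([n]\setminus Y_4)-k,\ \rho_y(Y_1)+\rho_y(Y_3)\big).
\]
This is the formula of Mcalmon and Oh \cite[Theorem 3]{MO} for the rank of a union of two cyclic intervals in the positroid $M_y$. If some $Y_s$ is empty, it follows from submodularity.
\end{proof}

For $J\in\binom{[N]}\ell$, regard $g_\alpha=f_{I_\alpha}-f_J$ as a function on $\Z/N\Z$. Let $\mu_\alpha$ be its minimum and $K_\alpha$ the set where it is attained. We recall the following from \cite{OPS}.
\begin{itemize}
\item The positroid $\cM$ of the necklace consists of those $J$ for which every $g_\alpha$ attains its maximum at $\alpha$. It contains the necklace.
\item Two sets $J,J'$ are \emph{weakly separated} if $J\setminus J'$ and $J'\setminus J$ lie in complementary arcs.
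\item The face labels of a reduced plabic graph with this necklace form a maximal weakly separated collection in $\cM$ containing the necklace.
\item Any two maximal weakly separated collections in $\binom{[N]}\ell$ are linked by exchanges $S\beta_1\beta_3\leftrightarrow S\beta_2\beta_4$, each made in the presence of the other four sets of Lemma \ref{lem:oct}.
\end{itemize}

\begin{lemma}\label{lem:dich}
Let $J$ be weakly separated from every $I_\alpha$.
\begin{enumerate}
\item If $\alpha\in K_\alpha$ for some $\alpha$, then $h(J)=h(I_\alpha)-k\mu_\alpha$. If also $J\in\cM$, then $J=I_\alpha$.
\item Otherwise $J\in\cM$ and $J=J(v)$ for a vertex $v$, and $x^J$ is a minimum of lifts of boundary vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\alpha=\alpha_i+s\in B_i$. Since $I_\alpha\cap B_i=[\alpha,\alpha_{i+1})$, the function $g_\alpha$ weakly increases on $[\alpha_i,\alpha]$ and weakly decreases on $[\alpha,\alpha_{i+1}]$. So $\alpha_i,\alpha_{i+1}\in K_\alpha$. Thus $x^J+\mu_\alpha\one\le x^{I_\alpha}$, with equality in coordinates $i$ and $i+1$.

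Shift both sides so that the right side is $b^s$. The left side is then a point of $\Delta$ that agrees with $w^s$ in coordinates $i$ and $i+1$. So it lies between $w^s$ and $\cl(w^s)=b^s$, and has the same height as $b^s$. This gives the formula. If $J\in\cM$, then $g_\alpha$ has both its maximum and its minimum at $\alpha$, so $J=I_\alpha$.

(2) By weak separation, each $K_\alpha$ is an arc. The function $g_{\alpha+1}-g_\alpha$ takes two consecutive integer values, so $K_\alpha$ and $K_{\alpha+1}$ intersect.

We claim that the arcs cover the circle. Suppose that $\beta$ lies in none of them, and order the other positions as $\beta+1<\dots<\beta-1$. Each $K_\alpha$ with $\alpha\ne\beta$ lies entirely to one side of $\alpha$. It lies to the right for $\alpha=\beta+1$ and to the left for $\alpha=\beta-1$. At a place where the side switches from right to left, $K_\alpha$ and $K_{\alpha+1}$ are disjoint. This is a contradiction.

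Hence $f_J=\min_\alpha(f_{I_\alpha}-\mu_\alpha)$. It follows that $x^J$ is a minimum of lifts of boundary vertices, so $x^J\in\cS$. Each $f_{I_\alpha}$ is concave on every $[\alpha_i,\alpha_{i+1}]$, and so $f_J$ is too. Thus $J$ meets each $B_i$ in a final segment, and $J=J(v)$ for the image $v$ of $x^J$. Finally, $g_\beta=\max_\alpha(f_{I_\beta}-f_{I_\alpha}+\mu_\alpha)$, and each term attains its maximum at $\beta$. So $J\in\cM$.
\end{proof}

\section{Proof of Theorem \ref{thm:canvas}}
\subsection{Embedding}
Let $\mathcal C$ be the set of face labels of $G$. By Lemma \ref{lem:dich}, each $J\in\mathcal C$ is $J(v)$ for a unique $v$. Two distinct labels $J,J'$ around an interior vertex of $G$ differ by one exchange. So $x^{J'}-x^J=\pm e_Y$ for a nonempty proper subset $Y$ of $[n]$. The corresponding vertices are therefore adjacent in the flag complex $X(Q)$. This proves (1).

\subsection{Reconstruction}
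The lengths $c_i$ determine the points $x^J$. For labels $J,J'$ of adjacent faces, with $x^{J'}>x^J$, Lemma \ref{lem:L}(2) gives $0<h(J')-h(J)<k$. The colors determine this difference modulo $k$, and hence exactly. So the data determine $h$ on $\mathcal C$, up to an additive constant.

Extend $\mathcal C$ to a maximal weakly separated collection in $\binom{[N]}\ell$. The added sets are outside $\cM$, by maximality of $\mathcal C$. So they fall under Lemma \ref{lem:dich}(1), which determines $h$ on them. Every $\ell$-set lies in some maximal weakly separated collection, so Lemma \ref{lem:oct} now determines $h$ everywhere. Since the points $x^J$ include a lift of every vertex,
\[
\pi_I=\max_J\big(x^J(I)-h(J)\big).
\]
We have recovered $\pi$ up to a constant, and with it $Q(\pi,a)$. This proves (2).

\subsection{Rank three}
Let $k=3$, and let $(Q',\z')$ be the cyclic-less normal CAT(0) planar graph of $\pi$. It is a tiled scaffold \cite[Theorem 4.8]{EL}. Its directed $3$-cycles are faces, by \cite[Lemma 8.1]{EL}, so $X(Q')$ is its planar complex. The links are unions of paths, or cycles of length at least six. So Lemma \ref{lem:ltg} applies, and $\xi$ embeds $\tQ'$ in $L$ as a subposet closed under $\min$.

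The boundary path from $z_i'$ to $z'_{i+1}$ is a shortest path in both directions \cite[Lemma 12.5]{EL}. So the boundary is oriented and Lemma \ref{lem:oriented} applies. Let $a'$ be the resulting vector and $r'=\sum_i a_i'$. The perimeter of $Q'$ is $3r'$.

We show that $a'=\bar a$, using the bridge functional of \cite{EL2},
\[
\mathrm{br}(\pi)=\sum_i\big(\pi_{i-2,i-1,i}-\pi_{i-2,i-1,i+1}\big)\le\sum_i\bar a_i .
\]
It vanishes on the lineality space. The $I$th coordinate of the planar basis element $\h_J$ is $1/n$ times the least number of steps from $J$ to $I$, where a step lowers one element by one modulo $n$ \cite[Definition 14.1]{EL}. The only step into $\{i-2,i-1,i\}$ comes from $\{i-2,i-1,i+1\}$. So $\mathrm{br}(\h_J)=1$ for every non-cyclic $J$.

By \cite[Theorems 5.7 and 5.8]{EL}, $\pi$ is a signed sum of non-cyclic $\h_J$ modulo lineality. There is one term with sign $+$ for each counterclockwise triangle of $Q'$, and one with sign $-$ for each clockwise triangle. Each interior edge borders one triangle of each kind, and each boundary edge borders a counterclockwise one. So $\mathrm{br}(\pi)=r'$. As $a'\ge\bar a$, this forces $a'=\bar a$.

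Thus $Q'$ is an induced subgraph of $Q=Q(\pi,\bar a)$ with the same labels. By Lemma \ref{lem:side} it has the same boundary walk. Since $\tQ'$ is closed under $\min$, Lemma \ref{lem:dich} puts every vertex of the canvas in $Q'$.

Modulo two, the boundary walk is the sum of the cycles dual to the interior vertices of $G$, and each of these cycles lies in a simplex. So the walk bounds a chain of triangles of $X(Q')$ whose vertices are all in the canvas. In a planar complex the only such chain is the sum of all the triangles. Hence the canvas contains every vertex of $Q'$, which proves (3). \qed

\end{document}
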